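\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Necessary and sufficient conditions for hidden regular variation of independently marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
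Dombry, Tillier and Wintenberger proved that a finite point process with independent regularly varying marks is regularly varying off the cone of configurations with at most $k$ points, provided its number of points has a finite moment of order $k+1$. We characterize this property completely, with no prior assumption on the marks or on the base process. The marks must be regularly varying, and the base process must belong to one of two explicit classes. In the first class, which allows an infinite moment, the limit measure is carried by configurations with $k+1$ points. In the second, it is a mixture of Poisson laws and is carried by infinite configurations. We also find necessary and sufficient conditions for triangular arrays under an arbitrary normalization. As an application, we obtain the exact condition under which the residual risk in largest claims reinsurance is tail equivalent to the largest uncovered claim.
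\end{abstract}

\section{Introduction}

Regular variation describes how a heavy-tailed random object becomes large. Hidden regular variation, which goes back to Resnick \cite{R02}, refines this description: one deletes the cone that carries the limit measure and looks for a new limit at a smaller scale. The theory was set up on metric spaces by Hult and Lindskog \cite{HL06} and by Lindskog, Resnick and Roy \cite{LRR14}. For L\'evy processes and random walks it leads to the multiple large jump principle of Rhee, Blanchet and Zwart \cite{RBZ19}.

For point processes, regular variation in the Poisson case is due to Dombry, Hashorva and Soulier \cite{DHS18}. Dombry, Tillier and Wintenberger \cite{DTW22} then considered a finite base process with $N$ points, carrying independent regularly varying marks. Their Theorem~3.2 states that if $\bbE[N^{k+1}]<\infty$ and $\bbP(N>k)>0$, the marked process is regularly varying off the cone of point measures with at most $k$ points, with a limit carried by measures with exactly $k+1$ points. Their Theorem~3.4 treats triangular arrays that obey a law of large numbers and a uniform integrability condition. Basrak, Milin\v{c}evi\'c and Molchanov \cite{BMM25} simplified the proofs and extended the theory to more general spaces and scalings, keeping the moment condition on $N$. Baeriswyl and Wintenberger \cite{BW25} used the array theorem to obtain sample path large deviations for Poisson cluster processes.

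These results give sufficient conditions. They leave open what happens when the moment is infinite, whether other limits can occur, and whether the marks need to be regularly varying at all. We settle the three questions on complete separable metric spaces. Theorem~\ref{thm:main} shows that the marked process is regularly varying if and only if the marks are regularly varying and one of the following holds:
\begin{itemize}
\item the truncated factorial moment of $N$ of order $k+1$ is slowly varying, and the normalized truncated factorial moment measure converges;
\item the tail of $N$ is regularly varying with index $-\beta$, where $0<\beta<k+1$, and the empirical measure of the base process converges in law given that $N$ is large.
\end{itemize}
The multiple large point heuristic is valid exactly in the first case. The theorem is deduced from a convergence criterion for arbitrary arrays, Theorem~\ref{thm:array}.

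Two classical theories guided this work. The dichotomy above is modelled on the one between Gaussian and non-Gaussian domains of attraction, and the canonical measures in our proofs imitate those used for sums in triangular arrays \cite[Chapter XVII]{F71}. The Poisson mixtures are the rare event counterpart of the Cox limits in Kallenberg's thinning theorem \cite{K75}.

Section~\ref{sec:back} collects the background. The main results are in Section~\ref{sec:main} and the application to reinsurance is in Section~\ref{sec:app}. They are proved in Sections~\ref{sec:proofmain} and~\ref{sec:proofapp}. Theorem numbers quoted from \cite{DTW22} are those of the arXiv version.

\medskip
\textbf{Notation.} Throughout, $k\geq0$ is an integer and $q=k+1$. We write $j^{[q]}=j(j-1)\cdots(j-q+1)$, $[a]$ for the integer part of $a$, $\varepsilon_x$ for a Dirac mass and $\bbE[Z;A]=\bbE[Z\one_A]$. The total mass of a measure $\eta$ is $\|\eta\|$, and $\eta(f)=\int f\,\rmd\eta$. The constant $C$ may change from line to line.

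\section{Background on measure spaces, regular variation and point processes}\label{sec:back}

\subsection{Background on measure spaces}

Let $S$ be a complete separable metric space. We denote by $\cC_b(S)$ the bounded continuous functions and by $\bbM_b(S)$ the finite Borel measures, with the weak topology. For a closed set $S_0\subset S$, the space $\bbM(S\setminus S_0)$ consists of the measures on $S\setminus S_0$ that are finite on sets bounded away from $S_0$. Convergence $\mu_n\to\mu$ in this space means that $\mu_n(f)\to\mu(f)$ for all $f\in\cC_b(S)$ with support bounded away from $S_0$. By the portmanteau theorem \cite[Theorem 2.1]{LRR14}, it suffices that $f$ be continuous $\mu$-almost everywhere, and $\limsup\mu_n(A)\leq\mu(A)$ for closed sets $A$ bounded away from $S_0$.

We use the \emph{continuous convergence theorem}, a consequence of Skorokhod's representation. Suppose that $\mu_n\to\mu$ in $\bbM_b(S)$, that $\mu_n$ is carried by $S_n$, and that the functions $f_n$ on $S_n$ are uniformly bounded. If $f_n(y_n)\to f(y)$ whenever $y_n\in S_n$ and $y_n\to y$, also along subsequences, then $\mu_n(f_n)\to\mu(f)$.

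\subsection{Background on regular variation}

The mark space $\cX$ is a complete separable metric space with a distinguished point $0$. We write $|x|$ for the distance from $x$ to $0$. Except in Theorem~\ref{thm:array}, where no scaling is needed, $\cX$ carries a continuous action $(u,x)\mapsto ux$ of $(0,\infty)$ that fixes $0$ and satisfies $|x|<|ux|$ for $u>1$, $x\neq0$.

A probability measure $\nu$ on $\cX$ is \emph{regularly varying} if $n\nu(a_n\cdot)\to\mu$ in $\bbM(\cX\setminus\{0\})$ for some $a_n\to\infty$ and some non-null $\mu$. Then $\mu(u\,\cdot)=u^{-\alpha}\mu$ for an index $\alpha>0$ \cite{LRR14}. In particular $\mu$ has infinite mass.

For regularly varying functions we refer to \cite{BGT87}. By Karamata's theorem, if $\bbP(N>x)$ is regularly varying with index $-\beta<0$, then
\begin{equation}\label{eq:karamata}
\bbE[N^p;N\leq x]\sim\frac{\beta}{p-\beta}\,x^p\,\bbP(N>x),\qquad p>\beta.
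\end{equation}
We also need the following \emph{sequential criterion} \cite[Section VIII.8, Lemma 3]{F71}. If $h$ is monotone, $b_n\to\infty$ and $nh(sb_n)\to\varphi(s)\in(0,\infty)$ for all $s>0$, then $h$ is regularly varying with some index $\rho$, and $\varphi(s)=\varphi(1)s^\rho$.

\subsection{Background on point processes}

The time space $\cT$ is a complete separable metric space. Let $\cM=\bbM_b(\cT)$, $E=\cT\times\cX$ and $E_r=\{(t,x)\in E:|x|>r\}$ for $r\geq0$. Let $\cN\subset\bbM(E_0)$ be the space of point measures on $E_0$ that are finite on $E_r$ for all $r>0$. Points with mark $0$ are always discarded. The scaling acts on the marks only. The cone of point measures with at most $k$ points is $\cN_k$. By \cite[Lemma 7.1]{DTW22}, a subset of $\cN$ is bounded away from $\cN_k$ if and only if it is contained in
\[
A_r=\{\pi\in\cN:\pi(E_r)\geq q\}
\]
for some $r>0$. A point process $\Pi$ is \emph{regularly varying on} $\cN\setminus\cN_k$ if $n\bbP(a_n^{-1}\Pi\in\cdot)$ has a non-null limit in $\bbM(\cN\setminus\cN_k)$ for some $a_n\to\infty$.

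Convergence in distribution in $\cN$ is equivalent to the convergence of $\bbE[\rme^{-\Pi_n(f)}]$ for all non-negative $f\in\cC_b(E)$ that vanish outside some $E_r$, $r>0$; see \cite[Theorem 4.11]{K17} and \cite{BP19}.

For a point measure $\pi=\sum_i\varepsilon_{z_i}$, the factorial power $\pi^{(q)}$ is the sum of $\varepsilon_{(z_{i_1},\ldots,z_{i_q})}$ over the $q$-tuples of distinct indices. For a $q$-tuple $z$ we put $\langle z\rangle=\sum_{i=1}^q\varepsilon_{z_i}$. We identify $E^q$ with $\cT^q\times\cX^q$ and write $\langle t,x\rangle$ accordingly. If $\xi$ is a Poisson process with intensity $\rho$, the multivariate Mecke formula \cite[Theorem 4.4]{LP18} reads, for $f\geq0$,
\[
\bbE\int f(z,\xi)\,\xi^{(q)}(\rmd z)=\int\bbE f(z,\xi+\langle z\rangle)\,\rho^{\otimes q}(\rmd z).
\]

\section{Regular variation for marked point processes}\label{sec:main}

All our limit measures have the same form. Let $\mu\in\bbM(\cX\setminus\{0\})$ be non-null. For $\eta\in\cM$, let $\xi_\eta$ be a Poisson process with intensity $\eta\otimes\mu$. Given a symmetric measure $M\in\bbM_b(\cT^q)$ and a measure $\Lambda$ on $\cM\setminus\{0\}$ with $\int(1\wedge\|\eta\|)^q\Lambda(\rmd\eta)<\infty$, define for Borel sets $B\subset\cN\setminus\cN_k$
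\begin{equation}\label{eq:limit}
\mu^*_{M,\Lambda}(B)=\frac1{q!}\int\one_{\{\langle t,x\rangle\in B\}}M(\rmd t)\mu^{\otimes q}(\rmd x)+\int\bbP(\xi_\eta\in B)\Lambda(\rmd\eta).
\end{equation}
Since $\bbP(\xi_\eta\in A_r)\leq1\wedge(\|\eta\|\mu(|x|>r))^q$, this measure belongs to $\bbM(\cN\setminus\cN_k)$. It is null only if $M=0$ and $\Lambda=0$.

\subsection{Independently marked point processes}

Let $\Psi=\sum_{i=1}^N\varepsilon_{T_i}$ be any almost surely finite point process on $\cT$. Independently, let $X_1,X_2,\ldots$ be i.i.d.\ with any law $\nu$ on $\cX$. We call
\[
\Pi=\sum_{i=1}^N\varepsilon_{(T_i,X_i)}
\]
the $\nu$-marking of $\Psi$. Put $U(x)=\bbE[N^{[q]};N\leq x]$. We consider two conditions on $\Psi$, with limits taken as $x\to\infty$.

\begin{description}
\item[$(\mathrm A_q)$] The function $U$ is eventually positive and slowly varying, and the probability measures $\bbE[\Psi^{(q)}(\cdot);N\leq x]/U(x)$ converge weakly to some $M$ on $\cT^q$.
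\item[$(\mathrm B_\beta)$] The function $\bbP(N>x)$ is regularly varying with index $-\beta<0$, and the laws $\bbP(\Psi/N\in\cdot\mid N>x)$ converge weakly to some $\sigma$ on $\cM$.
\end{description}

\begin{theorem}[Characterization of hidden regular variation]\label{thm:main}
The process $\Pi$ is regularly varying on $\cN\setminus\cN_k$ if and only if $\nu$ is regularly varying and $\Psi$ satisfies either $(\mathrm A_q)$, or $(\mathrm B_\beta)$ for some $\beta\in(0,q)$.

In that case, let $u_n\to\infty$ and $b_n\to\infty$ be such that $b_n\nu(u_n\cdot)\to\mu\neq0$. The following convergences hold in $\bbM(\cN\setminus\cN_k)$. Under $(\mathrm A_q)$,
\begin{equation}\label{eq:limA}
\frac{b_n^q}{U(b_n)}\,\bbP(u_n^{-1}\Pi\in\cdot)\longrightarrow\mu^*_{M,0}.
\end{equation}
Under $(\mathrm B_\beta)$ with $\beta<q$,
\begin{equation}\label{eq:limB}
\frac{\bbP(u_n^{-1}\Pi\in\cdot)}{\bbP(N>b_n)}\longrightarrow\int_0^\infty\!\!\int\bbP(\xi_{s\theta}\in\cdot)\,\sigma(\rmd\theta)\,\beta s^{-\beta-1}\rmd s.
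\end{equation}
\end{theorem}

If $0<\bbE[N^{[q]}]<\infty$, then $(\mathrm A_q)$ holds and $M$ is the normalized factorial moment measure. Taking $b_n=n$ in \eqref{eq:limA} gives back \cite[Theorems 3.1 and 3.2]{DTW22}.

If $\nu$ has index $\alpha$, the limits \eqref{eq:limA} and \eqref{eq:limB} are homogeneous with indices $q\alpha$ and $\beta\alpha$. The first is carried by configurations with $q$ points. The second is carried by infinite configurations, because $\mu$ is infinite. Hence \emph{the multiple large point heuristic holds if and only if $\nu$ is regularly varying and $(\mathrm A_q)$ holds.} Under \eqref{eq:limB}, the mass of $\{\pi(E_r)=j\}$ is
\[
\mu(|x|>r)^\beta\,\frac{\beta\,\Gamma(j-\beta)}{j!},\qquad j\geq q,
\]
so all numbers $j\geq q$ of large points occur at the same scale.

Every such limit is attained. For a symmetric probability measure $M$, take $N=q$ and $(T_1,\ldots,T_q)$ with law $M$. For a pair $(\beta,\sigma)$, take $N$ with the required tail and, independently, times that are conditionally i.i.d.\ with a random law distributed as $\sigma$.

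The theorem also describes how the successive orders fit together.

\begin{corollary}\label{cor:levels}
\begin{enumerate}
\item[i)] If $\nu$ is regularly varying with index $\alpha$ and $(\mathrm B_\beta)$ holds for some $\beta>0$, then $\Pi$ is regularly varying on $\cN\setminus\cN_k$ for every $k\geq0$, with index $\alpha\min(k+1,\beta)$.
\item[ii)] If $\Pi$ is regularly varying on $\cN\setminus\cN_k$, it is regularly varying on $\cN\setminus\cN_j$ for all $j\leq k$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $n\nu(a_n\cdot)\to\mu\neq0$ and let the times be i.i.d.\ and independent of $N$. If $\bbP(N>x)\sim x^{-\beta}$, the normalization of $\bbP(a_n^{-1}\Pi\in\cdot)$ is of order
\[
n^{k+1}\ \text{ if }k+1<\beta,\qquad n^\beta/\log n\ \text{ if }k+1=\beta,\qquad n^\beta\ \text{ if }k+1>\beta.
\]
Once $k+1>\beta$, deleting larger cones changes neither the rate nor the limit.

Suppose instead that $\bbP(N=2^j)=2^{-j}$, $j\geq1$. For $k=0$ we have $U(x)=[\log_2x]$, so the single large point heuristic holds although $\bbE[N]=\infty$. For $k\geq1$, the function $U$ is of order $x^k$ and the tail of $N$ is not regularly varying. Thus $\Pi$ has no hidden regular variation on any $\cN\setminus\cN_k$, $k\geq1$, whatever the normalization.
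\end{example}

\subsection{Marked point processes based on triangular arrays}

For each $n$, let $\Psi_n$ be a finite point process on $\cT$ with $N_n$ points, let $\nu_n$ be a probability measure on $\cX$, and let $\Pi_n$ be the $\nu_n$-marking of $\Psi_n$. Any rescaling of the marks is included in $\nu_n$. Our only assumption is that a single mark is negligible:
\begin{equation}\label{eq:negl}
p_n(r):=\nu_n(|x|>r)\longrightarrow0\quad\text{for all }r>0.
\end{equation}

\begin{theorem}[Convergence criterion for arrays]\label{thm:array}
Assume \eqref{eq:negl} and let $(c_n)$ be any positive sequence. The following are equivalent:
\begin{enumerate}
\item[i)] $c_n\bbP(\Pi_n\in\cdot)$ converges in $\bbM(\cN\setminus\cN_k)$ to a non-null measure $\mu^*$;
\item[ii)] there are $b_n\to\infty$ and measures $\mu\neq0$, $\Lambda$ and $H\neq0$ such that
\begin{align}
b_n\nu_n&\longrightarrow\mu&&\text{in }\bbM(\cX\setminus\{0\}),\label{eq:C1}\\
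c_n\bbP(\Psi_n/b_n\in\cdot)&\longrightarrow\Lambda&&\text{in }\bbM(\cM\setminus\{0\}),\label{eq:C2}\\
H_n:=c_n\bbE\big[(b_n\vee N_n)^{-q}\,\Psi_n^{(q)}\big]&\longrightarrow H&&\text{in }\bbM_b(\cT^q).\label{eq:C3}
\end{align}
\end{enumerate}
In that case $\int(1\wedge\|\eta\|)^q\Lambda(\rmd\eta)<\infty$, the measure
\begin{equation}\label{eq:M}
M=H-\int(1\vee\|\eta\|)^{-q}\,\eta^{\otimes q}\,\Lambda(\rmd\eta)
\end{equation}
is non-negative and symmetric, and $\mu^*=\mu^*_{M,\Lambda}$. Moreover, under i), any $b_n\to\infty$ and $\mu\neq0$ that satisfy \eqref{eq:C1} can be used in ii). For given $\mu$, the map $(M,\Lambda)\mapsto\mu^*_{M,\Lambda}$ is injective.
\end{theorem}

With $c_n=1$, $k=0$ and $\cX=\{0,1\}$, this is Kallenberg's thinning theorem \cite{K75} for finite processes. The term $M$ can only appear when $(c_n)$ is unbounded.

\begin{example}
In the setting of \cite[Theorem 3.4]{DTW22}, $n\nu(a_n\cdot)\to\mu$, $m_n\to\infty$ and $\Psi_n/m_n$ converges in probability to a probability measure $\lambda$. Take $\nu_n=\nu(a_{[nm_n]}\cdot)$, $b_n=nm_n$, $c_n=n^q$, and put $Z_n=n\wedge(N_n/m_n)$. We claim that
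\[
n^q\bbP(\Pi_n\in\cdot)\longrightarrow\mu^*_{\lambda^{\otimes q},0}\quad\text{if and only if}\quad\bbE[Z_n^q]\longrightarrow1.
\]
This is the sharp form of the assumption in \cite{DTW22} that $(N_n/m_n)^q$ be uniformly integrable.

Indeed, $H_n=\bbE[Z_n^qN_n^{-q}\Psi_n^{(q)}]$, where $Z_n\to1$ and $N_n^{-q}\Psi_n^{(q)}\to\lambda^{\otimes q}$ in probability. If $\bbE[Z_n^q]\to1$, then $Z_n^q\to1$ in $L^1$. Hence $H_n\to\lambda^{\otimes q}$, and $n^q\bbP(N_n>\delta b_n)\leq\delta^{-q}\bbE[Z_n^q;Z_n\geq\delta n]\to0$ for $\delta\leq1$. Conversely, the stated convergence forces $\|H_n\|\to1$. This gives $\bbE[Z_n^q]\to1$, because $N_n^{[q]}/N_n^q\to1$ uniformly on $\{Z_n\geq1/2\}$.

Both terms of \eqref{eq:limit} may be present. Let $m_n$ be an integer, let $N_n=nm_n$ with probability $n^{-q}$ and $N_n=m_n$ otherwise, and let the times be i.i.d.\ with law $\lambda$. Then $M=\lambda^{\otimes q}$ and $\Lambda=\varepsilon_\lambda$.
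\end{example}

\section{Application to reinsurance of the largest claims}\label{sec:app}

Let $X_1,X_2,\ldots$ be i.i.d.\ non-negative claims whose tail $\bar F$ is regularly varying with index $-\alpha<0$, and let $N$ be an independent number of claims. Suppose that the $k$ largest claims are reinsured. In terms of the order statistics $X_{1:N}\leq\cdots\leq X_{N:N}$, the residual risk and the largest uncovered claim are
\[
R_k^-=\sum_{i=1}^{N-k}X_{i:N},\qquad Y_k=X_{N-k:N}.
\]
Both are $0$ if $N\leq k$. By \cite[Proposition 4.7]{DTW22}, they are tail equivalent if $\bbE[N^q]<\infty$ and, when $\alpha\geq1$, $\bbE[N^p]<\infty$ for some $p>q\alpha$. The exact condition involves
\[
\ell(x)=x/\bbE[X_1\wedge x],
\]
which is the number of moderate claims needed to reach the level $x$. If $\bbE[X_1]<\infty$, then $\ell(x)\sim x/\bbE[X_1]$.

\begin{theorem}\label{thm:reins}
The following hold as $x\to\infty$.
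\begin{enumerate}
\item[i)] Suppose that $U$ is slowly varying, for instance that $0<\bbE[N^{[q]}]<\infty$. Then
\[
\bbP(Y_k>x)\sim\frac1{q!}\,U\big(1/\bar F(x)\big)\bar F(x)^q,
\]
and $\bbP(R_k^->x)\sim\bbP(Y_k>x)$ if and only if
\begin{equation}\label{eq:sharp}
\bbP(N>\ell(x))=o\big(\bbP(Y_k>x)\big).
\end{equation}
Condition \eqref{eq:sharp} always holds when $\alpha<1$.
\item[ii)] If $\bbP(N>x)$ is regularly varying with index $-\beta<0$ and $\alpha\geq1$, then
\[
\bbP(R_k^->x)\sim\bbP(Y_k>x)+\bbP(N>\ell(x)).
\]
\item[iii)] If $\bbP(N>x)$ is regularly varying with index $-\beta$, $0<\beta<q$, and $\alpha<1$, then
\[
\bbP(R_k^->x)\sim\bbE\big[S_k^{\alpha\beta}\big]\,\bbP\big(N>1/\bar F(x)\big),\qquad S_k=\sum_{j>k}\Gamma_j^{-1/\alpha},
\]
where $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process.
\end{enumerate}
\end{theorem}

For a regularly varying number of claims, the three parts cover all $\alpha,\beta>0$, since $U$ is slowly varying when $\beta\geq q$. The residual risk then has tail index $\min(q\alpha,(\alpha\wedge1)\beta)$. For $k=0$, results of this kind are classical; see Stam \cite{S73}, Fa\"y et al.\ \cite{FGMS06} and Denisov, Foss and Korshunov \cite{DFK10}. The point here is that $k$ is arbitrary.

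\section{Proofs related to Section~\ref{sec:main}}\label{sec:proofmain}

\subsection{Proof of Theorem~\ref{thm:array}}

Given $b_n\to\infty$, we encode the base process in a finite measure on $\cT^q\times\cM$:
\[
K_n=c_n\bbE\big[(b_n\vee N_n)^{-q}\,\Psi_n^{(q)}\otimes\varepsilon_{\Psi_n/b_n}\big].
\]
Its first marginal is $H_n$.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[a)] The sequence $(K_n)$ is weakly relatively compact if $(H_n)$ is bounded and tight and
\begin{equation}\label{eq:noescape}
\lim_{L\to\infty}\limsup_{n\to\infty}c_n\bbP(N_n>Lb_n)=0.
\end{equation}
\item[b)] The sequence $(K_n)$ converges weakly if and only if \eqref{eq:C2} and \eqref{eq:C3} hold for some $\Lambda$ and $H$. Then $\int(1\wedge\|\eta\|)^q\Lambda(\rmd\eta)<\infty$, the measure $M$ in \eqref{eq:M} is non-negative and symmetric, and the limit is
\begin{equation}\label{eq:K}
K=M\otimes\varepsilon_0+\int(1\vee\|\eta\|)^{-q}\,\eta^{\otimes q}\otimes\varepsilon_\eta\,\Lambda(\rmd\eta).
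\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
a) It suffices to show that the second marginals are tight. The first marginal of $\Psi_n^{(q)}$ is $N_n^{[q]}\Psi_n/N_n$. Hence, for Borel sets $D\subset\cT$,
\[
\int\frac{\eta(D)}{\|\eta\|}\,K_n(\rmd t,\rmd\eta)=H_n(D\times\cT^{q-1}).
\]
Fix $\epsilon>0$ and choose compact sets $D_j$ with $\sup_nH_n(D_j^c\times\cT^{q-1})\leq\epsilon4^{-j}$, $j\geq1$. Since $K_n(\|\eta\|>L)\leq c_n\bbP(N_n>Lb_n)$, there is $L$ with $\sup_nK_n(\|\eta\|>L)\leq\epsilon$. By Prohorov's theorem, the set
\[
\{\eta:\|\eta\|\leq L,\ \eta(D_j^c)\leq L2^{-j}\text{ for all }j\geq1\}
\]
is relatively compact in $\cM$. By Markov's inequality, $K_n$ gives its complement mass at most $\epsilon+\sum_j2^j\epsilon4^{-j}=2\epsilon$.

b) Let $\phi\in\cC_b(\cT^q\times\cM)$ vanish for $\|\eta\|\leq\delta$, and put
\[
\bar\phi(\eta)=(1\vee\|\eta\|)^{-q}\int\phi(t,\eta)\,\eta^{\otimes q}(\rmd t).
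\]
Then $\bar\phi\in\cC_b(\cM)$. The measure $\Psi_n^{\otimes q}-\Psi_n^{(q)}$ is non-negative with mass at most $q^2N_n^{q-1}$, so
\begin{equation}\label{eq:diag}
\big|K_n(\phi)-c_n\bbE\bar\phi(\Psi_n/b_n)\big|\leq q^2\|\phi\|_\infty\,b_n^{-1}c_n\bbP(N_n>\delta b_n).
\end{equation}

Assume \eqref{eq:C2} and \eqref{eq:C3}. Then \eqref{eq:noescape} holds, so $(K_n)$ is relatively compact. By \eqref{eq:diag}, every limit point $K$ satisfies $K(\phi)=\Lambda(\bar\phi)$. Thus $K$ coincides on $\{\eta\neq0\}$ with the integral in \eqref{eq:K}, whose mass $\int(1\wedge\|\eta\|)^q\Lambda(\rmd\eta)$ is therefore finite. The rest of $K$ has the form $M\otimes\varepsilon_0$ with $M\geq0$. As the first marginal of $K$ is the symmetric measure $H$, the measure $M$ is given by \eqref{eq:M} and is symmetric. So the limit point is unique.

Conversely, let $K_n\to K$. Then \eqref{eq:C3} holds. For $\delta\leq1$ and large $n$ we have $c_n\bbP(N_n>\delta b_n)\leq2\delta^{-q}\|K_n\|$, so the right-hand side of \eqref{eq:diag} tends to $0$. If $f\in\cC_b(\cM)$ vanishes near $0$, the function $\phi(t,\eta)=f(\eta)(1\wedge\|\eta\|)^{-q}$ has $\bar\phi=f$. This proves \eqref{eq:C2} with $\Lambda(\rmd\eta)=(1\wedge\|\eta\|)^{-q}K(\cT^q\times\rmd\eta)$.
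\end{proof}

For a deterministic finite point measure $\psi$ on $\cT$, let $\Pi_n[\psi]$ denote its $\nu_n$-marking. The next lemma is the usual Poisson approximation.

\begin{lemma}\label{lem:poisson}
If $b_n\to\infty$, \eqref{eq:C1} holds and $\psi_n/b_n\to\eta$ in $\cM$, then $\Pi_n[\psi_n]$ converges in distribution to $\xi_\eta$.
\end{lemma}

\begin{proof}
Let $f\in\cC_b(E)$ be non-negative and vanish outside $E_r$. Decreasing $r$, we may assume that $\mu(|x|=r)=0$. The function $w_n(t)=\int(1-\rme^{-f(t,x)})\nu_n(\rmd x)$ is bounded by $p_n(r)\to0$. Hence
\[
-\log\bbE\,\rme^{-\Pi_n[\psi_n](f)}=-\psi_n\big(\log(1-w_n)\big)=(1+o(1))\int(1-\rme^{-f})\,\rmd\Big(\frac{\psi_n}{b_n}\otimes b_n\nu_n\Big).
\]
The restrictions of $b_n\nu_n$ to $\{|x|>r\}$ converge weakly, and so do their products with $\psi_n/b_n$. The limit is thus $\int(1-\rme^{-f})\,\rmd(\eta\otimes\mu)$, as required.
\end{proof}

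\begin{proof}[Proof of Theorem~\ref{thm:array}, ii) implies i)]
By Lemma~\ref{lem:K}, $K_n$ converges to the measure $K$ in \eqref{eq:K}. We show that $c_n\bbP(\Pi_n\in\cdot)\to\mu^*_{M,\Lambda}$. The assumption $H\neq0$ serves only to make this limit non-null.

Let $\Phi\in\cC_b(\cN)$ vanish outside $A_r$. Decreasing $r$, we may assume that $m:=\mu(|x|>r)>0$. Choose a continuous $\chi:\cX\to[0,1]$ that equals $1$ on $\{|x|\geq r\}$ and $0$ on $\{|x|\leq r/2\}$. Define
\[
D(\pi)=\int\prod_{i=1}^q\chi(x_i)\,\pi^{(q)}(\rmd t,\rmd x),\qquad\Phi_0=\frac{\Phi}{D\vee1}.
\]
The function $D$ is continuous, being a polynomial in $\pi(\chi),\ldots,\pi(\chi^q)$. Also $D(\pi)\geq\pi(E_r)^{[q]}\geq1$ on $A_r$. Hence $\Phi_0$ is continuous and
\begin{equation}\label{eq:Phi0}
\Phi=\Phi_0D,\qquad|\Phi_0(\pi)|\leq C(1+\pi(E_r))^{-q}.
\end{equation}
Expand $D(\Pi_n)$ as a sum over $q$-tuples of distinct indices and condition on $\Psi_n$. The marks of a tuple are independent of the other marks, so $c_n\bbE\Phi(\Pi_n)=K_n(J_n)$, where
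\[
J_n(t,\eta)=(1\vee\|\eta\|)^q\int\bbE\Phi_0\big(\langle t,x\rangle+\Pi_n[b_n\eta-\langle t\rangle]\big)\prod_{i=1}^q\chi(x_i)\,b_n\nu_n(\rmd x_i).
\]
This function is defined when $b_n\eta-\langle t\rangle$ is a point measure, which is the case $K_n$-almost everywhere.

The $J_n$ are uniformly bounded for large $n$. Indeed, a binomial variable $V$ with mean $y$ satisfies $\bbP(V\leq y/2)\leq\rme^{-y/8}$, and hence $\bbE(1+V)^{-q}\leq C(1+y)^{-q}$. The number of points of $\Pi_n[b_n\eta-\langle t\rangle]$ in $E_r$ is binomial. Since $\liminf b_np_n(r)\geq m$, its mean is at least $m\|\eta\|/2-q$ for large $n$. By \eqref{eq:Phi0}, the expectation in $J_n$ is at most $C(1\vee\|\eta\|)^{-q}$ in absolute value. Finally, $b_n\nu_n(\chi)$ is bounded.

Let $(t^n,\eta_n)\to(t,\eta)$, with $(t^n,\eta_n)$ in the domain of $J_n$. Then $\eta_n-\langle t^n\rangle/b_n\to\eta$, so Lemma~\ref{lem:poisson} applies. Moreover $\chi\,b_n\nu_n\to\chi\mu$ weakly, and $(t,x,\pi)\mapsto\Phi_0(\langle t,x\rangle+\pi)$ is bounded and continuous. Therefore $J_n(t^n,\eta_n)$ converges to
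\[
J(t,\eta)=(1\vee\|\eta\|)^q\int\bbE\Phi_0(\langle t,x\rangle+\xi_\eta)\prod_{i=1}^q\chi(x_i)\mu(\rmd x_i).
\]
The same holds along subsequences, so $c_n\bbE\Phi(\Pi_n)\to K(J)$ by the continuous convergence theorem.

It remains to compute $K(J)$ from \eqref{eq:K}. As $D(\langle t,x\rangle)=q!\prod_i\chi(x_i)$, the term $M\otimes\varepsilon_0$ contributes $\frac1{q!}\int\Phi(\langle t,x\rangle)M(\rmd t)\mu^{\otimes q}(\rmd x)$. By the Mecke formula, the other term contributes $\int\bbE[(\Phi_0D)(\xi_\eta)]\Lambda(\rmd\eta)$. The sum is $\mu^*_{M,\Lambda}(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:array}, injectivity]
Fix $r$ with $m=\mu(|x|>r)>0$. Let $g\in\cC_b(\cT^q)$ be non-negative and let $h:\cT\to[1/2,1]$ be continuous. Define
\[
W(\pi)=\int_{E_r^q}g(t)\prod_{(s,y)}(1-h(s))\;\pi^{(q)}(\rmd t,\rmd x),
\]
where the product is over the points of $\pi-\langle t,x\rangle$ in $E_r$. Let $K$ be given by \eqref{eq:K}. The symmetry of $M$, the Mecke formula and the Poisson generating functional give
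\[
\mu^*_{M,\Lambda}(W)=m^q\int g(t)\,\rme^{-m\eta(h)}(1\vee\|\eta\|)^qK(\rmd t,\rmd\eta).
\]
Consider the finite measure $K_g(\rmd\eta)=\rme^{-m\|\eta\|/2}(1\vee\|\eta\|)^q\int g(t)K(\rmd t,\rmd\eta)$. Take $h=1/2+sh_0$ with $h_0\in\cC_b(\cT)$ non-negative. We see that $\mu^*_{M,\Lambda}$ determines $\int\rme^{-sm\eta(h_0)}K_g(\rmd\eta)$ for small $s>0$, and so for all $s>0$ by analyticity. A finite measure on $\cM$ is determined by its Laplace functional. Hence $\mu^*_{M,\Lambda}$ determines every $K_g$, and therefore $K$, $M$ and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:array}, i) implies ii)]
Call $r>0$ \emph{admissible} if $\mu^*(A_r)>0$ and $\mu^*$-almost every $\pi$ has no point with $|x|=r$. Since $\mu^*$ is $\sigma$-finite and non-null, all small $r$ outside a countable set are admissible.

\textbf{Step 1: a product formula.} Let $r$ be admissible and $g\in\cC_b(E^q)$. For $\pi\in A_r$, let $\Phi_g(\pi)$ be the average of $g$ over the ordered $q$-tuples of distinct points of $\pi$ in $E_r$, counted with multiplicity. Put $\Phi_g=0$ outside $A_r$. This function is bounded and $\mu^*$-almost everywhere continuous. So the measures $Q_n^r(g)=c_n\bbE\Phi_g(\Pi_n)$ converge weakly on $E^q$ to $Q^r(g)=\mu^*(\Phi_g)$, which has mass $\mu^*(A_r)>0$. In particular $p_n(r)>0$ for large $n$.

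Let $I$ be the set of indices whose mark satisfies $|x|>r$. Given $\Psi_n$ and $I$, the marks in $I$ are i.i.d.\ with law $\nu_n^r=\nu_n(\cdot\mid|x|>r)$. Given $\Psi_n$ and the size of $I$, assumed to be at least $q$, a uniform ordered $q$-tuple from $I$ is a uniform ordered $q$-tuple from $\{1,\ldots,N_n\}$. Writing $B(j,p)$ for the probability that a binomial $(j,p)$ variable is at least $q$, we get
\[
Q_n^r=G_n^r\otimes(\nu_n^r)^{\otimes q},\qquad G_n^r=c_n\bbE\Big[B(N_n,p_n(r))\frac{\Psi_n^{(q)}}{N_n^{[q]}};N_n\geq q\Big].
\]
Taking marginals, $G_n^r$ converges weakly, and $\nu_n^r$ converges weakly to the law $\nu^r$ of the first mark under $Q^r/\|Q^r\|$.

\textbf{Step 2: the marks.} Fix an admissible $r_0$ and put $b_n=1/p_n(r_0)$, which tends to infinity by \eqref{eq:negl}. Let $r<r_0$ be admissible. The definition of $Q^r$ shows that $\nu^r$ is carried by $\{|x|>r\}$ and does not charge any admissible sphere $\{|x|=r'\}$. Also $\nu^r(|x|>r_0)>0$, because $\mu^*(A_{r_0})>0$. Hence
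\[
b_n\nu_n(\cdot\cap\{|x|>r\})=\frac{\nu_n^r}{\nu_n^r(|x|>r_0)}\longrightarrow\frac{\nu^r}{\nu^r(|x|>r_0)}\quad\text{weakly}.
\]
As $r$ decreases through admissible values, these limits are consistent under restriction. They define $\mu\in\bbM(\cX\setminus\{0\})$ with $\mu(|x|>r_0)=1$, and \eqref{eq:C1} holds.

\textbf{Step 3: compactness.} Now let $b_n\to\infty$ and $\mu\neq0$ be any pair satisfying \eqref{eq:C1}. Choose an admissible $r$ with $m=\mu(|x|>r)>0$ and $\mu(|x|=r)=0$, so that $p_n(r)\sim m/b_n$. For $p\leq1/(2q)$ and $j\geq q$,
\begin{equation}\label{eq:binlow}
B(j,p)\geq\frac{2^{-q}}{4\,q!}\;j^{[q]}\,(p^{-1}\vee j)^{-q}.
\end{equation}
Indeed, for $j\leq1/p$ we have $B(j,p)\geq\binom jqp^q(1-p)^{1/p}\geq j^{[q]}p^q/(4\,q!)$. For $j>1/p$, use $B(j,p)\geq B([1/p],p)$ and $[1/p]^{[q]}\geq(2p)^{-q}$. By \eqref{eq:binlow}, $H_n\leq CG_n^r$ for large $n$. So $(H_n)$ is bounded and tight.

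Let $Lm\geq16q$. For large $n$, given $N_n>Lb_n$, the binomial variable $\Pi_n(E_r)$ has conditional mean at least $Lm/2\geq8$. By Chebyshev's inequality it is at least $Lm/4$ with probability at least $1/2$. The portmanteau theorem gives
\[
\limsup_{n\to\infty}c_n\bbP(N_n>Lb_n)\leq2\mu^*\big(\pi(\cT\times\{|x|\geq r\})\geq Lm/4\big).
\]
The right-hand side is finite and decreases to $0$ as $L\to\infty$. By Lemma~\ref{lem:K} a), $(K_n)$ is relatively compact.

\textbf{Step 4: conclusion.} By Lemma~\ref{lem:K} b), a limit point of $(K_n)$ has the form \eqref{eq:K}. The first part of the proof, applied along the subsequence, gives $\mu^*=\mu^*_{M,\Lambda}$. By injectivity the limit point is unique. So $K_n$ converges, and \eqref{eq:C2} and \eqref{eq:C3} hold. Finally $H\neq0$ because $\mu^*\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first recall a standard fact.

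\begin{lemma}\label{lem:tail}
If $U$ is slowly varying, then $x^q\bbP(N>x)=o(U(x))$.
\end{lemma}

\begin{proof}
If $N>x\geq2q$, then $N^{[q]}\geq(N/2)^q$. A dyadic decomposition gives
\[
\frac{x^q\bbP(N>x)}{U(x)}\leq2^q\sum_{j\geq0}2^{-jq}\,\frac{U(2^{j+1}x)-U(2^jx)}{U(x)}.
\]
Each term tends to $0$. By Potter's bounds, the terms are dominated by $C2^{-jq+j/2}$ for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
We apply Theorem~\ref{thm:array} with $\Psi_n=\Psi$, $\nu_n=\nu(u_n\cdot)$ and $c_n=c(b_n)$ for a suitable function $c$.

Under $(\mathrm A_q)$, take $c(b)=b^q/U(b)$. Lemma~\ref{lem:tail} gives $c_n\bbP(N>\delta b_n)\to0$ for all $\delta>0$, which is \eqref{eq:C2} with $\Lambda=0$. The measure $H_n$ differs from $\bbE[\Psi^{(q)};N\leq b_n]/U(b_n)$ by a measure of mass at most $c_n\bbP(N>b_n)$. So $H_n\to M$, and \eqref{eq:limA} follows.

Under $(\mathrm B_\beta)$ with $\beta<q$, take $c(b)=1/\bbP(N>b)$. For every $s>0$,
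\[
c_n\bbP(N>sb_n,\ \Psi/N\in\cdot)\longrightarrow s^{-\beta}\sigma\quad\text{weakly}.
\]
Hence, on $(\delta,\infty)\times\cM$, the measures $c_n\bbP((N/b_n,\Psi/N)\in\cdot)$ converge weakly to $\beta s^{-\beta-1}\rmd s\,\sigma(\rmd\theta)$. This gives \eqref{eq:C2}, where $\Lambda$ is the image of the latter measure under $(s,\theta)\mapsto s\theta$. By \eqref{eq:diag}, $K_n(\phi)\to\Lambda(\bar\phi)$ for all $\phi\in\cC_b(\cT^q\times\cM)$ that vanish for small $\|\eta\|$. By \eqref{eq:karamata},
\[
K_n(\|\eta\|\leq\delta)\leq c_nb_n^{-q}\,\bbE[N^q;N\leq\delta b_n]\longrightarrow\frac{\beta}{q-\beta}\,\delta^{q-\beta},
\]
and this tends to $0$ with $\delta$. Thus $K_n$ converges to \eqref{eq:K} with $M=0$, and \eqref{eq:limB} follows.

In both cases $c$ is regularly varying with positive index, so there are integers $n_j\to\infty$ with $c(n_j)\sim j$. If $n\nu(a_n\cdot)\to\mu$, then $j\bbP(a_{n_j}^{-1}\Pi\in\cdot)$ has a non-null limit. Hence $\Pi$ is regularly varying.
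\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Suppose that $n\bbP(a_n^{-1}\Pi\in\cdot)\to\mu^*\neq0$ with $a_n\to\infty$, and put $\nu_n=\nu(a_n\cdot)$. Then $\bbP(N\geq q)>0$, and
\[
\bbP(N\geq q)\,p_n(r)^q\leq\bbP(a_n^{-1}\Pi\in A_r)=O(1/n).
\]
So \eqref{eq:negl} holds. Theorem~\ref{thm:array} with $c_n=n$ provides $b_n\to\infty$, $\mu\neq0$ and $(M,\Lambda)\neq(0,0)$.

\textbf{Step 1: the index.} The function $h(x)=\bbE[N^{[q]}(x\vee N)^{-q}]$ is non-increasing. For $s>0$, Lemma~\ref{lem:K} gives
\[
nh(sb_n)=\int\Big(\frac{1\vee\|\eta\|}{s\vee\|\eta\|}\Big)^q\rmd K_n\longrightarrow\varphi(s):=\frac{\|M\|}{s^q}+\int\Big(1\wedge\frac{\|\eta\|}s\Big)^q\Lambda(\rmd\eta)\in(0,\infty).
\]
By the sequential criterion, $h$ is regularly varying with some index $-\beta$, and
\begin{equation}\label{eq:dicho}
\varphi(1)s^{q-\beta}=\|M\|+\int(s\wedge\|\eta\|)^q\Lambda(\rmd\eta),\qquad s>0.
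\end{equation}
We have $\beta>0$, since $\varphi(s)\to0$ as $s\to\infty$ by dominated convergence. We have $\beta\leq q$, since the right-hand side of \eqref{eq:dicho} is non-decreasing. Letting $s\to0$ in \eqref{eq:dicho} shows that $M=0$ if $\beta<q$. If $\beta=q$, it shows that $\varphi(1)=\|M\|$, and then $\Lambda=0$.

\textbf{Step 2: the marks.} We have $h(b_{n+1})\sim h(b_n)$, and $h$ is monotone with non-zero index. Hence $b_{n+1}\sim b_n$. For large $x$, let $n(x)=\max\{n:b_n\leq x\}$. Then $n(x)\to\infty$ and $b_{n(x)}\leq x<b_{n(x)+1}$, so $b_{n(x)}\sim x$. By \eqref{eq:C1}, $j\nu(a_{n(j)}\cdot)\to\mu$ as $j\to\infty$. Thus $\nu$ is regularly varying.

\textbf{Step 3: the base process.} Since $b_{n(x)}\sim x$, conditions \eqref{eq:C2} and \eqref{eq:C3} yield, as $x\to\infty$,
\begin{equation}\label{eq:cont}
n(x)\bbP(\Psi/x\in\cdot)\longrightarrow\Lambda,\qquad n(x)\bbE\big[(x\vee N)^{-q}\Psi^{(q)}\big]\longrightarrow H.
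\end{equation}

Let $\beta=q$. Then $n(x)\bbP(N>x)\to0$ and $H=M\neq0$, so that
\[
n(x)x^{-q}\,\bbE[\Psi^{(q)};N\leq x]\longrightarrow M.
\]
Comparing total masses with \eqref{eq:cont}, we find $U(x)\sim x^qh(x)$, which is slowly varying. Dividing by the total mass gives $(\mathrm A_q)$.

Let $\beta<q$. Then \eqref{eq:dicho} reads $\int_0^sqv^{q-1}\Lambda(\|\eta\|>v)\,\rmd v=\varphi(1)s^{q-\beta}$. Hence $\Lambda(\|\eta\|>s)=\kappa s^{-\beta}$ for a constant $\kappa>0$, and $\Lambda$ charges no set $\{\|\eta\|=s\}$. By \eqref{eq:cont}, $n(x)\bbP(N>sx)\to\kappa s^{-\beta}$ for all $s>0$, and
\[
\bbP(\Psi/N\in\cdot\mid N>x)\longrightarrow\kappa^{-1}\Lambda\big(\|\eta\|>1,\ \eta/\|\eta\|\in\cdot\big)\quad\text{weakly}.
\]
This is $(\mathrm B_\beta)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:levels}}

\begin{proof}
i) If $q>\beta$, Theorem~\ref{thm:main} applies directly. If $\bbE[N^q]<\infty$, in particular if $q<\beta$, then $(\mathrm A_q)$ holds. It remains to check $(\mathrm A_q)$ when $q=\beta$ and $\bbE[N^q]=\infty$. In that case
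\[
V(x)=\bbE[(N\wedge x)^q]=\int_0^xqv^{q-1}\bbP(N>v)\,\rmd v
\]
tends to infinity. By \cite[Proposition 1.5.9a]{BGT87}, $V$ is slowly varying and $x^q\bbP(N>x)=o(V(x))$. Let $g\in\cC_b(\cT^q)$ and $G(\theta)=\theta^{\otimes q}(g)$. Since $\bbE[N^{q-1}]<\infty$,
\begin{align*}
\bbE[\Psi^{(q)}(g);N\leq x]&=\bbE[(N\wedge x)^qG(\Psi/N);N>0]+o(V(x))\\
&=\int_0^xqv^{q-1}\bbE[G(\Psi/N);N>v]\,\rmd v+o(V(x))=(\sigma(G)+o(1))V(x).
\end{align*}
So $U\sim V$, and $(\mathrm A_q)$ holds with $M=\int\theta^{\otimes q}\sigma(\rmd\theta)$.

ii) By Theorem~\ref{thm:main}, $\nu$ is regularly varying and $(\mathrm A_q)$ or $(\mathrm B_\beta)$ holds. In the second case use i). In the first, Lemma~\ref{lem:tail} gives $\bbE[N^{q-1}]<\infty$, so $(\mathrm A_{j+1})$ holds for all $j<k$.
\end{proof}

\section{Proofs related to Section~\ref{sec:app}}\label{sec:proofapp}

Put $v(x)=\bbP(Y_k>x)$ and $b(x)=1/\bar F(x)$. We apply Theorem~\ref{thm:main} and Corollary~\ref{cor:levels} with $\cT$ reduced to a point, $\cX=[0,\infty)$, an arbitrary sequence $u_n\to\infty$ and $b_n=b(u_n)$. In all three parts of Theorem~\ref{thm:reins}, this shows that $v$ is regularly varying. If $U$ is slowly varying, \eqref{eq:limA} gives
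\begin{equation}\label{eq:v}
v(x)\sim\frac{U(b(x))}{q!\,b(x)^q},\qquad\bbP(Y_{k+1}>\delta x)=o(v(x)),\qquad\bbP(N>\delta b(x))=o(v(x))
\end{equation}
for all $\delta>0$. The second relation holds because the limit measure is carried by $\cN_{k+1}$, and the third follows from Lemma~\ref{lem:tail}.

By Karamata's theorem, $\ell$ is regularly varying with index $\alpha\wedge1$, and
\begin{equation}\label{eq:ell}
\ell(x)\bar F(x)\longrightarrow(1-\alpha)_+.
\end{equation}
Let $R(n)$ be the residual risk for $n$ claims, which is non-decreasing in $n$, and let $S(n,y)=\sum_{i\leq n}X_i\one_{\{X_i\leq y\}}$. A sum of independent $[0,1]$-valued variables with total mean $a$ exceeds $p$ with probability at most $(\rme a/p)^p$, by Chernoff's bound. For $0<\epsilon\leq1\leq p$ and $\delta=\epsilon/p$, the variable $S(n,\delta x)/(\delta x)$ is such a sum, with $a\leq n/(\delta\ell(x))$. Hence
\begin{equation}\label{eq:chernoff}
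\bbP(S(n,\delta x)>\epsilon x)\leq\Big(\frac{\rme\,n}{\epsilon\,\ell(x)}\Big)^p.
\end{equation}
If $Y_{k+1}\leq\delta x$, then $R_k^-\leq Y_k+S(N,\delta x)$. Therefore
\begin{equation}\label{eq:incl}
\{R_k^->x\}\subset\{Y_k>(1-\epsilon)x\}\cup\{Y_{k+1}>\delta x\}\cup\{S(N,\delta x)>\epsilon x\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reins} i)]
The equivalent of $v$ is in \eqref{eq:v}. For $\alpha<1$, condition \eqref{eq:sharp} follows from \eqref{eq:v} and \eqref{eq:ell}.

Assume \eqref{eq:sharp}. Then $\bbP(N>y)=o(\tilde v(y))$, where $\tilde v=v\circ\ell^{\leftarrow}$ is regularly varying with index $-q(\alpha\vee1)$. For $p>q(\alpha\vee1)$, Karamata's theorem gives
\[
\bbE[(1\wedge N/y)^p]=y^{-p}\int_0^yps^{p-1}\bbP(N>s)\,\rmd s=o(\tilde v(y)).
\]
By \eqref{eq:chernoff}, the last event in \eqref{eq:incl} thus has probability $o(v(x))$. With \eqref{eq:v} we obtain $\limsup\bbP(R_k^->x)/v(x)\leq(1-\epsilon)^{-q\alpha}$. Let $\epsilon\to0$ and use $R_k^-\geq Y_k$ to conclude.

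Conversely, assume that $\bbP(R_k^->x)\sim v(x)$, that is, $\bbP(R_k^->x\geq Y_k)=o(v(x))$. Put $L=16q/(\alpha\wedge1)$, and let $x$ be large and $L\ell(x)<n\leq Lb(x)$. The event $\{\max_{i\leq n}X_i\leq x\}$ has probability at least $\rme^{-2L}$. Given this event, the $X_i/x$ are i.i.d.\ in $[0,1]$, and by \eqref{eq:ell} their mean is at least
\[
\frac{\bbE[X_1;X_1\leq x]}{x}=\frac{1-\ell(x)\bar F(x)}{\ell(x)}\geq\frac{\alpha\wedge1}{2\ell(x)}.
\]
Their sum has mean at least $8q$, and its variance is at most its mean. So it exceeds $q$ with conditional probability at least $1/2$. In that case $R(n)>qx-kx=x$, while no claim exceeds $x$. Hence
\[
\tfrac12\rme^{-2L}\,\bbP\big(L\ell(x)<N\leq Lb(x)\big)\leq\bbP(R_k^->x\geq Y_k)=o(v(x)).
\]
With \eqref{eq:v}, this gives $\bbP(N>L\ell(x))=o(v(x))$. Choose $s>0$ such that $L\ell(sx)\leq\ell(x)$ for large $x$. Then $\bbP(N>\ell(x))=o(v(sx))=o(v(x))$.
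\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reins} ii)]
Write $\ell=\ell(x)$ and $w(x)=\bbP(N>\ell)$, and fix $\gamma\in(0,1)$. By \eqref{eq:ell}, $\ell\bar F(\delta x)\to0$ for all $\delta>0$.

Suppose that $n/\ell\to s\in(0,\infty)$. Then $\max_{i\leq n}X_i/x\to0$ in probability. The variable $\sum_{i\leq n}(X_i\wedge x)/x$ has mean $n/\ell$, and its variance is at most $\delta n/\ell+n\bar F(\delta x)$ for every $\delta>0$. So $R(n)/x\to s$ in probability. Using this for $s$ close to $1$ on either side, the monotonicity of $R$ and the regular variation of the tail of $N$, we get
\[
\bbP(R_k^->x,\ N>\gamma\ell)\sim w(x).
\]
For every $L>1$,
\[
\bbP(Y_k>x,\ N>\gamma\ell)\leq\bbP(N>L\ell)+L\ell\bar F(x)\bbP(N>\gamma\ell),
\]
so the left-hand side is $o(w(x))$. Since $R_k^-\geq Y_k$, it follows that $\bbP(R_k^->x)\geq v(x)+w(x)+o(w(x))$.

For the upper bound, use \eqref{eq:incl} on $\{N\leq\gamma\ell\}$, with $p>\beta\vee1$ and $\delta=\epsilon/p$. The first event has probability $v((1-\epsilon)x)$. For the second,
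\[
\bbP(Y_{k+1}>\delta x,\ N\leq\ell)\leq\ell\,\bar F(\delta x)^{q+1}\,\bbE\Big[\binom Nq;N\leq\ell\Big]=o(v(x)),
\]
because $v(x)\geq\bar F(x)^q(1-\bar F(x))^\ell\,\bbE[\binom Nq;N\leq\ell]$. For the third, \eqref{eq:chernoff} and \eqref{eq:karamata} give the bound
\[
(\rme/\epsilon)^p\,\bbE[(N/\ell)^p;N\leq\gamma\ell]\sim(\rme/\epsilon)^p\frac{\beta}{p-\beta}\,\gamma^{p-\beta}w(x).
\]
Let $\gamma\to0$ and then $\epsilon\to0$. As $v$ is regularly varying, $\limsup\bbP(R_k^->x)/(v(x)+w(x))\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reins} iii)]
Write $b=b(x)$. For $\alpha<1$ and $n\bar F(a_n)\to1$, the trimmed sum $R(n)/a_n$ converges in distribution to $S_k$ \cite{LWZ81}, whose law is continuous. Hence $\bbP(R(n)>x)\to\bbP(s^{1/\alpha}S_k>1)$ whenever $n/b\to s\in(0,\infty)$. For $\gamma>0$, the continuous convergence theorem gives
\[
\frac{\bbP(R_k^->x,\ N>\gamma b)}{\bbP(N>b)}\longrightarrow\int_\gamma^\infty\bbP(s^{1/\alpha}S_k>1)\,\beta s^{-\beta-1}\rmd s.
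\]
If $R(n)>x$, then either $q$ claims exceed $x/q$, or $S(n,x/q)>x$. By \eqref{eq:chernoff} and \eqref{eq:ell}, for large $x$ and all $n$,
\[
\bbP(R(n)>x)\leq n^q\bar F(x/q)^q+(\rme n/\ell(x))^q\leq C(n/b)^q.
\]
By \eqref{eq:karamata}, $\limsup\bbP(R_k^->x,\ N\leq\gamma b)/\bbP(N>b)\leq C\gamma^{q-\beta}$. The same bound gives $\bbP(s^{1/\alpha}S_k>1)\leq Cs^q$. Letting $\gamma\to0$, the integral above increases to the finite limit $\bbE[S_k^{\alpha\beta}]$, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW25} F. Baeriswyl and O. Wintenberger. Sample-path large deviations for functionals of Poisson cluster processes. arXiv:2504.17363, 2025.

\bibitem{BMM25} B. Basrak, N. Milin\v{c}evi\'c and I. Molchanov. Foundations of regular variation on topological spaces. arXiv:2503.00921, 2025.

\bibitem{BP19} B. Basrak and H. Planini\'c. A note on vague convergence of measures. \emph{Statist. Probab. Lett.} 153, 180--186, 2019.

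\bibitem{BGT87} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DFK10} D. Denisov, S. Foss and D. Korshunov. Asymptotics of randomly stopped sums in the presence of heavy tails. \emph{Bernoulli} 16, 971--994, 2010.

\bibitem{DHS18} C. Dombry, E. Hashorva and P. Soulier. Tail measure and spectral tail process of regularly varying time series. \emph{Ann. Appl. Probab.} 28, 3884--3921, 2018.

\bibitem{DTW22} C. Dombry, C. Tillier and O. Wintenberger. Hidden regular variation for point processes and the single/multiple large point heuristic. \emph{Ann. Appl. Probab.} 32, 191--234, 2022. arXiv:2102.06620.

\bibitem{FGMS06} G. Fa\"y, B. Gonz\'alez-Ar\'evalo, T. Mikosch and G. Samorodnitsky. Modeling teletraffic arrivals by a Poisson cluster process. \emph{Queueing Syst.} 54, 121--140, 2006.

\bibitem{F71} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edition. Wiley, 1971.

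\bibitem{HL06} H. Hult and F. Lindskog. Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} 80(94), 121--140, 2006.

\bibitem{K75} O. Kallenberg. Limits of compound and thinned point processes. \emph{J. Appl. Probab.} 12, 269--278, 1975.

\bibitem{K17} O. Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem{LP18} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LWZ81} R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9, 624--632, 1981.

\bibitem{LRR14} F. Lindskog, S. I. Resnick and J. Roy. Regularly varying measures on metric spaces: hidden regular variation and hidden jumps. \emph{Probab. Surv.} 11, 270--314, 2014.

\bibitem{R02} S. I. Resnick. Hidden regular variation, second order regular variation and asymptotic independence. \emph{Extremes} 5, 303--336, 2002.

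\bibitem{RBZ19} C.-H. Rhee, J. Blanchet and B. Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.} 47, 3551--3605, 2019.

\bibitem{S73} A. J. Stam. Regular variation of the tail of a subordinated probability distribution. \emph{Adv. Appl. Probab.} 5, 308--327, 1973.

\end{thebibliography}

\end{document}
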